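\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,theorem}

\newcommand\al{\alpha}
\newcommand\fld{{\mathbb F}}
\newcommand\one{\mathbf{1}}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}}

\newcommand\qed{\nobreak\ \hfill$\square$\medbreak}
\newenvironment{proof}{\noindent{\sl Proof.}\ }{\qed}

\title{Eigenvalue bounds and the capacity of graphs without even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a graph on $n$ vertices with no cycle of length $2k$ has Shannon capacity at least
$n^{k/(k+1)}/48k^3$. The case $k=2$ is Erd\H{o}s's conjecture on graphs without 4-cycles, with capacity in
place of independence number. We also determine, up to an absolute constant, the capacity of the polarity
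graph of every finite projective plane, generalized quadrangle and generalized hexagon. In each case the
eigenvalue bound has the correct order.
\end{abstract}

\section{Introduction}

Let $\Pi$ be a projective plane of order $q$ and let $\pi$ be a polarity of $\Pi$. The \textsl{polarity
graph} has the points of $\Pi$ as its vertices, with $x$ adjacent to $y$ when $x$ lies on the line $y^\pi$.
It has $q^2+q+1$ vertices and no 4-cycles. If $\Pi$ is $PG(2,q)$ and $\pi$ comes from the dot product, we
get the Erd\H{o}s-R\'enyi graph $ER(q)$. Godsil and Newman \cite{GN} extended the Delsarte-Hoffman bound to
graphs with loops, and deduced that the independence number $\al(X)$ of any polarity graph $X$ is at most
about $q^{3/2}$.

It is not known how good this bound is. Mubayi and Williford \cite{MW} showed that it has the right order for
$ER(q)$. Tait and Timmons \cite{TT} did the same for some other families, and conjectured that every polarity
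graph has an independent set of size $cq^{3/2}$. These constructions depend on coordinates, and for an
arbitrary plane no lower bound better than $cq\log q$ is known. Behind this lies a conjecture of Erd\H{o}s
\cite{Erdos}, that $r(C_4,K_t)\le t^{2-\epsilon}$ for some $\epsilon>0$. Equivalently, there should be a
constant $\epsilon'>0$ such that every large graph on $n$ vertices without 4-cycles has an independent set of
size $n^{1/2+\epsilon'}$. The best known bound is $c\sqrt n\log n$. More generally a graph with no cycle of
length $2k$ has an independent set of size $c_kn^{(k-1)/k}\log n$ \cite{CLRZ}, and the exponent here has not
been improved since \cite{EFRS}.

The eigenvalue bound does not only apply to $\al(X)$. As Lov\'asz \cite{Lovasz} showed, it also bounds the
Shannon capacity $\Theta(X)$, which is at least $\al(X)$. Our aim is to prove both conjectures with $\Theta$
in place of $\al$. We show that
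\[
  \Theta(X)\ge (n/4)^{2/3}
\]
for every graph $X$ on $n$ vertices without 4-cycles, and that
\[
  \frac{q^{3/2}}{2\sqrt2}\le\Theta(X)\le q^{3/2}+1
\]
for every polarity graph of a plane of order $q$. The proofs of these two statements are very short. With more
work we treat all even cycles, replacing the exponent $(k-1)/k$ by $k/(k+1)$. We do not settle either
conjecture for the independence number itself. What does follow is that neither can be refuted by
eigenvalues, by the theta function, by Haemers's rank bound, or by any other upper bound on capacity.

The closest earlier results we know of concern two particular upper bounds on $\Theta$, and so give no
information about $\Theta$ itself. Balla, Letzter and Sudakov \cite{BLS} estimate the theta function of graphs
with a forbidden cycle. Bruen and Ott \cite{BO} show that the incidence matrix of a plane of order $q$ has
rank at least about $q^{3/2}$ over any field. Our argument for 4-cycles is a combinatorial counterpart of the
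fooling set bound for rank \cite{DHS}. For longer cycles we use the ordered trees of Erd\H{o}s, Faudree,
Rousseau and Schelp \cite{EFRS}, and a form of the expansion argument of Bondy and Simonovits \cite{BS}.

The last section applies the results to generalized polygons. Godsil and Newman bounded independent sets in
the polarity graphs of generalized quadrangles as well as planes. We find that the eigenvalue bound gives the
order of the capacity for every finite generalized polygon with a polarity. For $ER(q)$ with $q$ odd we
determine the capacity to within a factor of about $\sqrt3$.

\section{General Framework}\label{sec:framework}

Graphs are finite. Loops occur only in polarity graphs, where they matter for the eigenvalues; they are
ignored in the definitions of paths, cycles, independent sets and products.

The \textsl{strong power} $X^r$ has as its vertices the $r$-tuples of vertices of $X$. Two distinct tuples are
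adjacent if, in each coordinate, their entries are equal or adjacent. The \textsl{Shannon capacity}
\cite{Shannon} is
\[
  \Theta(X)=\sup_{r\ge1}\,\al(X^r)^{1/r}.
\]
Thus $\Theta(X)\ge\al(X)$ and $\Theta(X)^2\ge\al(X^2)$, and these are the only lower bounds on $\Theta$ that
we will use. If $Y$ is an induced subgraph of $X$, then $\al(Y^r)\le\al(X^r)$.

We first record the upper bound. This is Lov\'asz's argument, with loops allowed. Suppose that $X$ has $n$
vertices, that its adjacency matrix $A$ has constant row sum $d$, and that the least eigenvalue of $A$ is at
least $-\lambda$, where $\lambda>0$. Let $M$ be the $r$-th Kronecker power of $A+\lambda I$. Then $M$ is
positive semidefinite, and $\one$ is an eigenvector with eigenvalue $(d+\lambda)^r$. Let $z$ be the
characteristic vector of an independent set of size $s$ in $X^r$. The principal submatrix of $M$ on this set is
diagonal, with entries at most $(\lambda+1)^r$. Hence
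\[
  (d+\lambda)^r\,\frac{s^2}{n^r}\le z^TMz\le(\lambda+1)^r s,
\]
and we have the following.

\begin{lemma}\label{lem:ratio}
  Let $X$ be a $d$-regular graph on $n$ vertices, with loops counted once each. If its least eigenvalue is at
  least $-\lambda$, where $\lambda>0$, then
  \[ \Theta(X)\le n\,\frac{\lambda+1}{d+\lambda}. \]
\end{lemma}

Our lower bounds all come from one observation. A path in $X$ determines a vertex of $X^2$, namely its ordered
pair of ends. If two disjoint paths of length $k-1$ determine adjacent vertices of $X^2$, then they lie on a
cycle of length $2k$. So if there is no such cycle, the only obstacles to independence come from paths that
meet. We will show that these can be removed at the cost of a constant factor.

\section{Four-Cycles}\label{sec:four}

When $k=2$ the paths are edges, and the obstacles are easy to list.

\begin{theorem}\label{thm:edges}
  If $X$ is a graph with $m$ edges and no 4-cycles, then $\al(X^2)\ge m/4$.
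\end{theorem}

\begin{proof}
Partition the vertices into sets $V_0$ and $V_1$ so that at least $m/2$ edges cross from one to the other.
Since there are no 4-cycles, the triangles of $X$ are edge-disjoint. A triangle contains zero or two crossing
edges, and in the second case we discard one of the two. At least $m/4$ crossing edges remain. Let $S$ be the
set of ordered pairs $(x,y)$ such that $x\in V_0$, $y\in V_1$ and $xy$ is one of these edges.

Suppose that $(x,y)$ and $(x',y')$ are adjacent members of $S$. If $x\ne x'$ and $y\ne y'$, then $x,y,y',x'$
are distinct and form a 4-cycle. If $x=x'$, then $x,y,y'$ is a triangle in which both crossing edges were
kept. The case $y=y'$ is the same. So $S$ is independent in $X^2$.
\end{proof}

This is strong when $X$ has many edges. When it has few, we use Tur\'an's bound
$\al(X)\ge n^2/(2m+n)$ instead. If $m\ge n/2$, the two together give
\[
  \Theta(X)^3\ge\al(X^2)\,\al(X)\ge\frac m4\cdot\frac{n^2}{4m}=\frac{n^2}{16}.
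\]
If $m<n/2$ then $\al(X)\ge n/2$, which is better still.

\begin{corollary}\label{cor:four}
  If $X$ is a graph on $n$ vertices with no 4-cycles, then
  \[ \Theta(X)\ge(n/4)^{2/3}. \]
\end{corollary}

It is noted in \cite{FFKW} that the eigenvalue bound $O(n^{3/4})$ is tight for the known dense graphs without
4-cycles, although there is no evident reason for this. For capacity, Theorem~\ref{thm:edges} supplies a
reason: any graph with $\epsilon n^{3/2}$ edges and no 4-cycles has capacity at least
$\frac12\sqrt\epsilon\,n^{3/4}$.

\section{Longer Cycles}\label{sec:longer}

Throughout this section $k\ge2$, and $X$ is a graph with no cycle of length $2k$. We make no assumption about
cycles of other lengths. There may therefore be many paths with the same ends, and many ways for two paths to
meet.

\subsection{Trees}

Let $T$ be a rooted tree that is a subgraph of $X$, and has depth $i$, where $1\le i\le k-1$. Let $L$ be the
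set of its vertices at depth $i$. Order $L$ by a depth-first search of $T$, so that the descendants in $L$ of
any vertex form an interval. For distinct $u$ and $u'$ in $L$, let $h(u,u')$ be the distance from $u$ to the
nearest common ancestor of $u$ and $u'$. Then $1\le h(u,u')\le k-1$. The path from $u$ to $u'$ in $T$ has
length $2h(u,u')$, and none of its internal vertices lie in $L$.

\begin{lemma}\label{lem:window}
  Suppose $u_0<u_1<\cdots<u_r$ are in $L$, and let $h$ be the largest of the values $h(u_{j-1},u_j)$. If
  $1\le s\le r$, there are indices $a$ and $b$ such that $b-a=s$ and $h(u_a,u_b)=h$.
\end{lemma}

\begin{proof}
Since descendants form intervals, $h(u_a,u_b)$ is the maximum of $h(u_{j-1},u_j)$ over $a<j\le b$. Choose $a$
and $b$ with $b-a=s$ so that this range includes an index at which the value is $h$.
\end{proof}

We draw two consequences. The first is from \cite{EFRS}, and the second is a version of the main step in
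\cite{BS}.

\begin{lemma}\label{lem:colour}
  The subgraph of $X$ induced by $L$ has a proper colouring with $2k-2$ colours.
\end{lemma}

\begin{proof}
Suppose $u_0<\cdots<u_{2k-2}$ is a path in this subgraph, and define $h$ as in Lemma~\ref{lem:window}. Apply
that lemma with $s=2k-2h$. The path $u_a,\ldots,u_b$ and the path from $u_a$ to $u_b$ in $T$ together form a
cycle of length $2k$. Hence every increasing path has length at most $2k-3$. Colour each vertex by the length
of the longest increasing path that ends there.
\end{proof}

\begin{lemma}\label{lem:sparse}
  If $L'$ is a set of vertices disjoint from $T$, then the number of edges of $X$ between $L$ and $L'$ is at
  most $k^3|L|+k|L'|$.
\end{lemma}

\begin{proof}
For each $w$ in $L'$, divide the neighbours of $w$ in $L$ into disjoint sets of size $k$, with fewer than $k$
left over. Call these sets \textsl{blocks}, and call $w$ their \textsl{owner}. It is enough to show that there
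are at most $k^2|L|$ blocks. Assume there are more, and list each block in increasing order.

As long as some vertex $u$ is the $j$-th element of at least one but fewer than $k$ of the remaining blocks,
delete those blocks. Each pair $(u,j)$ is used at most once, so some blocks survive. A vertex that is the
$j$-th element of one surviving block is then the $j$-th element of at least $k$ of them. These have distinct
owners, because blocks with the same owner are disjoint.

Let $u_1$ and $u_2$ be the first two elements of a surviving block, and let $w_1$ be its owner. For
$j=2,\ldots,k-1$ in turn, choose a surviving block whose $j$-th element is $u_j$ and whose owner $w_j$ is not
among $w_1,\ldots,w_{j-1}$, and let $u_{j+1}$ be its next element. We obtain a path
\[
  u_1,w_1,u_2,\ldots,w_{k-1},u_k
\]
with $u_1<\cdots<u_k$. Apply Lemma~\ref{lem:window} to $u_1,\ldots,u_k$ with $s=k-h$. The part of our path
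from $u_a$ to $u_b$ has length $2k-2h$, and $T$ completes it to a cycle of length $2k$.
\end{proof}

\subsection{Paths}

We can now prove our main result.

\begin{theorem}\label{thm:paths}
  Let $X$ be a graph with no cycle of length $2k$. If exactly $p$ ordered pairs of vertices are joined by a
  path of length $k-1$, then
  \[ \al(X^2)\ge\frac{p}{(2k^2)^k}. \]
\end{theorem}

\begin{proof}
For each of the $p$ pairs $(x,y)$, fix one path
\[
  x=v_0,v_1,\ldots,v_{k-1}=y.
\]
Given a partition of the vertices into sets $V_0,\ldots,V_{k-1}$, call the pair \textsl{good} if $v_i\in V_i$
for all $i$. In a uniformly random partition each pair is good with probability $k^{-k}$. Fix a partition with
at least $p/k^k$ good pairs.

For $i\ge1$ and $v\in V_i$, let $D(v)$ be the set of vertices in $V_0$ that can be reached from $v$ by a path
of length $i$ visiting $V_i,V_{i-1},\ldots,V_0$ in that order. Give each vertex other than $v$ on these paths a
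parent, namely its predecessor on one of them. If $D(v)$ is not empty, this produces a tree of depth $i$ rooted
at $v$ whose last level is $D(v)$. By Lemma~\ref{lem:colour}, the subgraph induced by $D(v)$ has a proper
colouring $f_v$ with $2k-2$ colours. Similarly, for $x\in V_0$, the vertices in $V_{k-1}$ that can be reached
from $x$ by a path visiting $V_0,V_1,\ldots,V_{k-1}$ in that order have a proper colouring $g_x$ with $2k-2$
colours.

Define the \textsl{type} of a good pair $(x,y)$ to be
\[
  \bigl(f_{v_1}(x),\ldots,f_{v_{k-1}}(x),\,g_x(y)\bigr).
\]
There are at most $(2k-2)^k$ types. So it suffices to show that the good pairs of any one type form an
independent set in $X^2$.

Suppose that $(x,y)$ and $(x',y')$ have the same type and are adjacent. If $x=x'$, then $y$ is adjacent to
$y'$ while $g_x(y)=g_x(y')$, which is impossible. Hence $x$ is adjacent to $x'$. If the two paths have a common
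vertex $v$, then it occupies the same position $i$ on both, since it lies in only one part of the partition,
and $i\ge1$. But then $x$ and $x'$ both lie in $D(v)$ and $f_v(x)=f_v(x')$, which is again impossible. So the
paths are disjoint. In particular $y\ne y'$, and therefore $y$ is adjacent to $y'$. The two paths, together
with the edges $xx'$ and $yy'$, form a cycle of length $2k$.
\end{proof}

\subsection{Degrees}

To use Theorem~\ref{thm:paths} we need a lower bound on $p$.

\begin{lemma}\label{lem:expand}
  Let $X$ be a graph with no cycle of length $2k$, in which every vertex has degree at least $\delta$, where
  $\delta\ge12k^3$. If $1\le i\le k$, then each vertex is joined by paths of length $i$ to at least
  $(\delta/4k)^i$ vertices.
\end{lemma}

\begin{proof}
The edges of a maximum cut form a spanning bipartite subgraph $Y$ with minimum degree at least $\delta/2$. Fix
a vertex, let $L_i$ be the set of vertices at distance $i$ from it in $Y$, and let $e_i$ be the number of edges
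of $Y$ between $L_i$ and $L_{i+1}$. Then
\[
  e_i\le k^3|L_i|+k|L_{i+1}|\qquad(0\le i\le k-1).
\]
This is trivial for $i=0$. Otherwise it is Lemma~\ref{lem:sparse}, applied to a breadth-first search tree cut
off at depth $i$.

We claim that $|L_{i+1}|\ge(\delta/4k)|L_i|$ for $0\le i\le k-1$. This is clear for $i=0$. If $i\ge1$, then by
induction $|L_{i-1}|\le|L_i|$. Since $Y$ is bipartite,
\[
  \frac\delta2\,|L_i|\le e_{i-1}+e_i\le3k^3|L_i|+k|L_{i+1}|.
\]
As $3k^3\le\delta/4$, the claim follows.
\end{proof}

Taking $i=k-1$ gives $p\ge n(\delta/4k)^{k-1}$, and Theorem~\ref{thm:paths} becomes the following.

\begin{corollary}\label{cor:mindeg}
  Let $X$ be a graph on $n$ vertices with no cycle of length $2k$, in which every vertex has degree at least
  $\delta$, where $\delta\ge12k^3$. Then
  \[ \al(X^2)\ge\frac{n\,\delta^{k-1}}{(2k)^{3k}}. \]
\end{corollary}

A graph with average degree $d$ has an induced subgraph with minimum degree at least $d/2$. If $d\ge24k^3$,
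then Lemma~\ref{lem:expand} with $i=k$ shows that this subgraph has at least $(d/8k)^k$ vertices. So we also
have a bound in terms of $d$ alone.

\begin{corollary}\label{cor:avdeg}
  For each $k\ge2$ there is a constant $c_k>0$ such that every graph with average degree $d$ and no cycle of
  length $2k$ has capacity at least $c_kd^{\,k-1/2}$.
\end{corollary}

Finally we remove the degrees altogether.

\begin{theorem}\label{thm:even}
  If $X$ is a graph on $n$ vertices with no cycle of length $2k$, then
  \[ \Theta(X)\ge\frac{n^{k/(k+1)}}{48k^3}. \]
\end{theorem}

\begin{proof}
Put $\delta=12k^3n^{1/(k+1)}$, and repeatedly delete a vertex of degree less than $\delta$ until there is
none. The deleted vertices can be coloured greedily, in reverse order, with at most $2\delta$ colours. If there
are at least $n/2$ of them, then $\al(X)\ge n/4\delta$, which is the stated bound. Otherwise
Corollary~\ref{cor:mindeg} applies to the subgraph that is left, and gives
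\[
  \al(X^2)\ge\frac n2\cdot\frac{\delta^{k-1}}{(8k^3)^k}\ge\frac{n^{2k/(k+1)}}{16k^3}.
\]
Now take square roots.
\end{proof}

\section{Comparing Bounds}\label{sec:comp}

A lower bound on $\Theta$ is a lower bound on every parameter that bounds $\Theta$ from above. We give one
example. Say that a square matrix $B$, indexed by the vertices of $X$, \textsl{fits} $X$ if its diagonal
entries are non-zero and $B_{xy}=0$ whenever $x$ and $y$ are distinct and not adjacent. Haemers \cite{Haemers}
proved that the rank of such a matrix, over any field, is at least $\Theta(X)$.

\begin{corollary}\label{cor:rank}
  If $X$ has $n$ vertices and no cycle of length $2k$, then any matrix that fits $X$ has rank at least
  $n^{k/(k+1)}/48k^3$.
\end{corollary}

The table below shows what is known about the least possible values of $\al$, $\Theta$ and the theta function
$\vartheta$ over graphs on $n$ vertices without 4-cycles. Constant and logarithmic factors are omitted, and the
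last column gives the best published examples.

\begin{center}
\begin{tabular}{|c|ll|}
\hline
 & every graph has at least & some graph has at most\\
\hline
\hline
$\al$       & $n^{1/2}$ \cite{EFRS,CLRZ}            & $n^{2/3}$ \cite{Spencer}\\
$\Theta$    & $n^{2/3}$ (Corollary~\ref{cor:four})  & $n^{3/4}$ (polarity graphs)\\
$\vartheta$ & $n^{3/4}$ \cite{BLS}                  & $n^{3/4}$ (polarity graphs)\\
\hline
\end{tabular}
\end{center}

The exponent $2/3$ appears twice. The probabilistic construction in \cite{Spencer} gives
$r(C_4,K_t)\ge t^{3/2-o(1)}$. Corollary~\ref{cor:four} shows that the exponent $3/2$ cannot be improved by
exhibiting a graph and bounding its capacity. Indeed, a graph without 4-cycles and with
$\al(X)\le n^{2/3-\epsilon}$ must have $\al(X^2)\ge cn^{3\epsilon}\al(X)^2$, by the inequality
$\al(X^2)\al(X)\ge n^2/16$ from Section~\ref{sec:four}. For the same reason, the exponent in
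Corollary~\ref{cor:four} is best possible unless the graphs in \cite{Spencer} have capacity exceeding their
independence number by a power of $n$. We do not know whether they do.

\section{Polarity Graphs}\label{sec:polarity}

We return to the graphs with which we began. Here our lower bounds meet Lemma~\ref{lem:ratio}.

\subsection{Projective Planes}

Let $X$ be a polarity graph of a projective plane of order $q$, and put $n=q^2+q+1$. With the loops included,
$X$ is $(q+1)$-regular and its adjacency matrix satisfies $A^2=qI+J$. We may therefore take $\lambda=\sqrt q$
in Lemma~\ref{lem:ratio}, which gives
\[
  \Theta(X)\le\frac{(q^2+q+1)(\sqrt q+1)}{q+\sqrt q+1}=q^{3/2}+1.
\]
With the loops deleted, every vertex has degree at least $q$, so there are at least $q^3/2$ edges. By
Theorem~\ref{thm:edges} we have $\al(X^2)\ge q^3/8$.

\begin{theorem}\label{thm:planes}
  If $X$ is a polarity graph of any projective plane of order $q$, then
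  \[ \frac{q^{3/2}}{2\sqrt2}\le\Theta(X)\le q^{3/2}+1. \]
\end{theorem}

\subsection{Generalized Polygons}

A generalized $(k+1)$-gon of order $q$ is an incidence structure whose incidence graph is $(q+1)$-regular, with
diameter $k+1$ and girth $2k+2$. We assume $q\ge2$. We need the following standard facts
\cite[Section~6.5]{BCN}. The value of $k$ is $2$, $3$ or $5$, and the number of points is
$n=1+q+\cdots+q^k$. The incidence graph has simple eigenvalues $\pm(q+1)$, and its other eigenvalues have
absolute value at most $\lambda$, where $\lambda$ is $\sqrt q$, $\sqrt{2q}$ or $\sqrt{3q}$ respectively.

Suppose the polygon has a polarity $\pi$, and define the polarity graph $X$ as for a plane. Its adjacency
matrix $A$, with loops, is a symmetric incidence matrix for the polygon. So the eigenvalues of the incidence
graph are those of $A$ together with those of $-A$. Since $q+1$ is an eigenvalue of $A$ and is simple for the
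incidence graph, the least eigenvalue of $A$ is at least $-\lambda$.

A cycle $x_1,x_2,\ldots,x_{2k}$ in $X$ would give a cycle $x_1,x_2^\pi,x_3,\ldots,x_{2k}^\pi$ in the incidence
graph, so $X$ has no cycle of length $2k$. If $q\ge12k^3$, then Corollary~\ref{cor:mindeg} applies with
$\delta=q$, and gives $\al(X^2)\ge q^{2k-1}/(2k)^{3k}$. The finitely many smaller values of $q$ only affect the
constant. Together with Lemma~\ref{lem:ratio}, this proves the following.

\begin{theorem}\label{thm:polygons}
  There are absolute constants $c,C>0$ such that, if $X$ is a polarity graph of a generalized $(k+1)$-gon of
  order $q$, then
  \[ c\,q^{k-1/2}\le\Theta(X)\le C\,q^{k-1/2}. \]
\end{theorem}

Polarities exist for infinitely many $q$ in each of the three cases. Hence Corollaries~\ref{cor:mindeg}
and~\ref{cor:avdeg} are best possible, apart from the constants, when $k$ is $2$, $3$ or $5$.

\subsection{Erd\H{o}s-R\'enyi Graphs}

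For $ER(q)$ with $q$ odd we can improve the constant in Theorem~\ref{thm:planes}. We adapt the familiar
argument that gives the capacity of a Paley graph \cite{Lovasz}.

In odd characteristic, all non-degenerate symmetric bilinear forms in dimension three are equivalent up to a
scalar. So we may define $ER(q)$ using the form $a_1b_1-a_2b_3-a_3b_2$. For $x$ and $w$ in $\fld_q$, let
$[x,w]$ denote the point spanned by $(x,(x^2-w)/2,1)$. Two distinct points $[x,w]$ and $[x',w']$ are adjacent
if and only if
\[
  (x-x')^2=w+w'.
\]
Fix a non-square $\nu$, and let $Y$ be the subgraph of $ER(q)^2$ induced by the $q^3$ pairs
\[
  \bigl([x_1,w],\,[x_2,\nu w]\bigr).
\]
We write such a pair as $(x,w)$, where $x=(x_1,x_2)$.

Suppose $(x,w)$ and $(x',w')$ are adjacent in $Y$. If $w\ne w'$, then both coordinates differ, and so $w+w'$
and $\nu(w+w')$ are both squares. This forces $w'=-w$ and $x'=x$. If $w=w'$, then $(x_1-x_1')^2$ is $0$ or
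$2w$, and $(x_2-x_2')^2$ is $0$ or $2\nu w$. There are no such edges when $w=0$. When $w\ne0$, exactly one of
$2w$ and $2\nu w$ is a square, and $x'-x=\pm s_w$, where $s_w$ is $(\sqrt{2w},0)$ or $(0,\sqrt{2\nu w})$
accordingly.

Thus the vertices $(x,0)$ are isolated, and for $w\ne0$ the neighbours of $(x,w)$ are $(x\pm s_w,w)$ and
$(x,-w)$. The edge from $(x,w)$ to $(x,-w)$ lies in no triangle. So $Y$ has maximum degree three and no $K_4$,
and by Brooks's theorem it has an independent set of size at least $q^3/3$.

If $q=p$ is a prime, we can do better. Fix $w\ne0$. We claim there is a non-zero linear form $\phi$ on
$\fld_p^2$ such that $\phi(s_w)$ and $\phi(s_{-w})$ are both represented by integers within $\sqrt p$ of $p/2$.
This is clear if $s_w$ and $s_{-w}$ are linearly independent. Otherwise $s_{-w}=\iota s_w$, where
$\iota^2=-1$. The integer pairs $(a,b)$ with $b\equiv\iota a\pmod p$ form an ideal of index $p$ in the Gaussian
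integers, and hence a square lattice of side $\sqrt p$. One of its points lies within $\sqrt{p/2}$ of
$(p/2,p/2)$, and we choose $\phi$ with $\phi(s_w)=a$. This proves the claim.

Put $\ell=\lfloor p/2-\sqrt p\rfloor$, where $p\ge5$. Take the vertices $(x,w)$ with
$\phi(x)\in\{0,\ldots,\ell-1\}$ and the vertices $(x,-w)$ with $\phi(x)\in\{\ell,\ldots,2\ell-1\}$. No two of
these $2p\ell$ vertices are adjacent. Doing this for each of the $(p-1)/2$ pairs $\{w,-w\}$ gives an
independent set in $Y$ of size $p(p-1)\ell$. We summarize.

\begin{theorem}\label{thm:ER}
  If $q$ is an odd prime power, then
  \[ \frac{q^{3/2}}{\sqrt3}\le\Theta(ER(q))\le q^{3/2}+1. \]
  If $q$ is prime, the lower bound can be replaced by $(1/\sqrt2-o(1))\,q^{3/2}$.
\end{theorem}

The following table gives the coefficient of $q^{3/2}$ in the best published lower bounds on $\al(ER(q))$,
from \cite{MW,MPS}, and in the lower bounds on capacity. The eigenvalue bound has coefficient $1$.

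\begin{center}
\begin{tabular}{|l|cc|}
\hline
$q$ & $\al(ER(q))$ & $\Theta(ER(q))$\\
\hline
\hline
odd prime            & 0.192 & 0.707\\
other odd non-square & 0.192 & 0.577\\
odd square           & 0.5   & 0.577\\
even non-square      & 0.707 & 0.707\\
even square          & 1     & 1\\
\hline
\end{tabular}
\end{center}

The last two rows are inherited from the independence number. We do not know whether $\Theta(ER(q))$ is
asymptotic to $q^{3/2}$ for all $q$.

\end{document}
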